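\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\tn}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert#1\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

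\begin{document}

\title[Boundary layer equations for liquid films]{Sobolev well-posedness of the boundary layer equations for liquid films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hydrostatic Navier-Stokes system, free surface, falling film, Sobolev well-posedness}
\subjclass[2020]{35Q35, 35R35, 76A20, 76D10}

\begin{abstract}
We study the hydrostatic Navier-Stokes system with a free surface and a no-slip wall, known in the theory of falling films as the boundary layer equations. The system has no tangential viscosity and its convection term loses a derivative. We prove that it is locally well-posed in Sobolev spaces for concave initial velocities of any size, provided the surface tension or the normal component of gravity is positive. When both vanish, its linearization at the Nusselt flow is ill-posed in every Sobolev space.
\end{abstract}

\maketitle

\section{Introduction and main result}

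We consider a liquid film that occupies the domain $\{x\in\T,\ 0<y<h(t,x)\}$, with $\T=\R/2\pi\mathbb Z$, and obeys the boundary layer equations
\begin{equation}\label{film}
\left\{\begin{aligned}
&u_t+uu_x+vu_y+p_x-u_{yy}=F,\qquad u_x+v_y=0,\\
&p=gh-\sigma h_{xx},\\
&u=v=0\ \text{ at }y=0,\qquad u_y=0,\quad h_t+uh_x=v\ \text{ at }y=h,\\
&(u,h)|_{t=0}=(u_0,h_0).
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $(u,v)$ and the thickness $h$. The constants $g\in\R$ and $\sigma\ge0$ are the normal component of gravity and the surface tension. The given force $F$ is a positive constant for a film on an inclined plane.

The system arises from the free-surface Navier-Stokes equations in a layer $\{0<Y<dh\}$ with viscosity $d^2$, surface tension $\sigma/d$ and gravity $(F,-g/d)$. One sets $Y=dy$, writes the velocity as $(u,dv)$ and the pressure as $p-gy$, and formally lets $d\to0$. Inertia is kept in full, and no shape is imposed on the velocity profile. For this reason \eqref{film} is the usual starting point for wavy films at moderate Reynolds number, and Shkadov's model and its successors are obtained by averaging it in $y$; see \cite{Sh,CDK,Ch}. For $\sigma=0$ it is the viscous form of Benney's long wave equations \cite{Be}.

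Our purpose is to solve the Cauchy problem for \eqref{film} with data of finite regularity. The obstacle is the term $vu_y$, which loses one derivative in $x$. For the Prandtl equation, where the pressure is given, monotonicity in $y$ compensates for this loss \cite{OS,AWXY,MW2}. At a nondegenerate critical point of the profile, however, G\'erard-Varet and Dormy \cite{GD} found modes that grow at a rate of order $|k|^{1/2}$ at frequency $k$. In \eqref{film} the condition $u_y=0$ puts a critical point on the free surface, and the pressure is unknown.

The closest results concern the hydrostatic equations between two fixed walls. These are ill-posed in Sobolev spaces near certain inflectional profiles \cite{Re}. For convex profiles the inviscid system is well-posed in Sobolev spaces \cite{Br,MW1}. With viscosity and no-slip walls, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} obtained well-posedness in the Gevrey class $9/8$. The index was raised to $3/2$ by G\'erard-Varet, Iyer and Maekawa \cite{GIM} for the linearized system, and by Wang and Wang \cite{WW}. In these works it is the vorticity created at the wall that requires Gevrey regularity.

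Less is known when the surface is free. The inviscid problem has been solved for analytic data \cite{IKZ}, and its hyperbolic structure is studied in \cite{CEGP,DM}. The rigorous thin film limits in \cite{BN,UI} concern regimes in which the profile relaxes to a parabola, and they lead to equations in $(t,x)$ alone. We know of no well-posedness result for \eqref{film} in Sobolev spaces, or in any non-analytic Gevrey class.

To state our result we flatten the domain. Let $z=y/h$ and $\Omega=\T\times(0,1)$, and regard $u$ and $F$ as functions of $(t,x,z)$. For coefficients $U(t,x,z)$ and $H(t,x)$, define the linear operator $L(U,H)=(L_1,L_2)$ on pairs $(w,h)$ by
\begin{equation}\label{defL}
\begin{aligned}
L_1(w,h)&=w_t+Uw_x+U\int_0^1w_x\,dz-U^2h_x+U_z\cV w+Hp_x-H^{-2}w_{zz},\\
L_2(w,h)&=h_t+\int_0^1w_x\,dz,
\end{aligned}
\end{equation}
where $p=gh-\sigma h_{xx}$ and $\cV w=z\int_0^1w_x\,dz-\int_0^zw_x\,dz'$. In terms of $w=hu$, system \eqref{film} becomes
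\begin{equation}\label{flat}
L(w/h,h)(w,h)=(hF,0),
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
w|_{z=0}=0,\qquad w_z|_{z=1}=0.
\end{equation}

\begin{definition}
Let $(w_j,h_j)$ be the values of $\partial_t^j(w,h)$ at $t=0$ that are computed recursively from \eqref{flat}. The data are \emph{compatible to order $m$} if $w_0,\dots,w_m$ satisfy \eqref{bc}.
\end{definition}

\begin{theorem}\label{main}
Assume that $\sigma>0$ and $g\in\R$, or that $\sigma=0$ and $g>0$. Let $m\ge8$ be an integer, $n=3m+7$ and $M_0\ge1$. Suppose that the data are compatible to order $m$ and satisfy the regularity condition
\begin{equation}\label{data}
\norm{u_0}_{H^n(\Omega)}+\norm{h_0}_{H^n(\T)}+\norm F_{C^n([-1,1]\times\overline\Omega)}\le M_0,
\end{equation}
together with the positivity and concavity conditions
\[
h_0\ge M_0^{-1},\qquad \partial_z^2u_0\le-M_0^{-1}.
\]
Then there is $T>0$, depending only on $M_0,m,g,\sigma$, such that \eqref{film} has a unique solution with
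\[
u\in H^m((0,T)\times\Omega),\qquad h\in H^m((0,T)\times\T),\qquad\inf h>0.
\]
It satisfies $\sup u_{zz}<0$. On the set of such data, the solution map is bounded into $H^m$ and is Lipschitz from the norm in \eqref{data} into $L^2$.
\end{theorem}

The theorem covers a vertical wall ($g=0$) as soon as $\sigma>0$. Some restoring force is needed, as the next result shows. Take $g=\sigma=0$ and $F=2$, and linearize \eqref{film} at the Nusselt flow $h=1$, $u=U(y)=2y-y^2$. The perturbation $(\phi,h)$ of the stream function and the thickness, driven by a force $f$, solves
\begin{equation}\label{nusselt}
\left\{\begin{aligned}
&\phi_{yt}+U\phi_{xy}-U'\phi_x-\phi_{yyy}=f,\qquad h_t+(h+\phi|_{y=1})_x=0,\\
&\phi=\phi_y=0\ \text{ at }y=0,\qquad\phi_{yy}=2h\ \text{ at }y=1.
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{ill}
For no $T>0$, $n\in\mathbb N$ and $C>0$ do all smooth solutions of \eqref{nusselt} satisfy
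\[
\norm h_{L^2((0,T)\times\T)}\le C\big(\norm{(\phi,h)|_{t=0}}_{H^n}+\norm f_{H^n((0,T)\times\Omega)}\big).
\]
\end{theorem}

\begin{remark}
The finite loss of derivatives in Theorem \ref{main} comes from lifting the initial data, and we have not tried to reduce it. The linear estimate behind the theorem loses no tangential derivative. We do not treat the limit $d\to0$.
\end{remark}

\begin{remark}
The proof splits the flow into an outer part and a wall corrector, as in \cite{GMV,GMM,GIM,WW}. The outer part is estimated by an energy of Arnold type \cite{Ar}, which contains the concavity weight of \cite{Br,MW1} and is positive because of the restoring force. The corrector is built from Airy functions, as is classical for the Orr-Sommerfeld equation \cite{Wa,CLWZ}.

The new point is the treatment of the wall term in the energy identity, which has order up to $2/3$ in $x$. It is dissipative for phase speeds outside the range of the velocity, and these include the speeds of the surface waves. For phase speeds inside that range, the critical layer gives almost $3/8$ of a derivative on the slip velocity. Since $2\cdot\frac38>\frac23$, the estimate closes in $L^2$.
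\end{remark}

Section \ref{sec:pri} states the \emph{a priori} estimate, which is proved in Sections \ref{sec:dec}--\ref{sec:end}. Theorem \ref{main} is derived from it in Section \ref{sec:main}, and Theorem \ref{ill} is proved in Section \ref{sec:ill}.

\section{The \emph{a priori} estimate}\label{sec:pri}

Throughout Sections \ref{sec:pri}--\ref{sec:main}, the constants $g$ and $\sigma$ are as in Theorem \ref{main}.

\subsection{Notations}
We write $X=(t,x)$, and $\xi=(\tau,k)\in\R\times\mathbb Z$ for the dual variable. The measure $d\xi$ is normalized so that Plancherel's identity holds. A function of $\xi$ is identified with the corresponding Fourier multiplier. By $\norm\cdot$ and $\ip{\cdot,\cdot}$ we denote the norm and the scalar product of $L^2(\R\times\Omega)$ or $L^2(\R\times\T)$, and $G(z)$ is the restriction of $G$ to the height $z$. We set
\[
\norm h_\sigma^2=\norm h^2+\sigma\norm{h_x}^2.
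\]

\begin{definition}
A pair $(U,H)$ is \emph{$M$-admissible} on a time interval if there
\[
\norm U_{W^{6,\infty}}+\norm H_{W^{6,\infty}}\le M,\quad H\ge M^{-1},\quad U_{zz}\le-M^{-1},\quad U(0)=U_z(1)=0.
\]
If the interval is $\R$, we also require $(U,H)=(2z-z^2,1)$ for $|t|\ge2$.
\end{definition}

For such a pair we put
\[
A=U(1),\qquad S=U_z(0),\qquad B=-U_{zz},\qquad\nu=H^{-2}.
\]
These four functions are bounded above and below by positive constants depending on $M$, and $0\le U\le A$.

\subsection{Statement of the \emph{a priori} estimate}
We include a tangential viscosity $\eps$, which will be used to construct solutions, and write $L_\eps=L(U,H)-\eps\partial_x^2$.

\begin{theorem}[\emph{A priori} estimate]\label{pri}
For each $M$ there are $\gamma_0,\eps_0,C>0$ with the following property. Let $(U,H)$ be $M$-admissible on $\R$, $\gamma\ge\gamma_0$ and $0\le\eps\le\eps_0$. If $(w,h)\in H^2(\R\times\Omega)\times H^3(\R\times\T)$ satisfies \eqref{bc} and $(L_\eps+\gamma)(w,h)=(f,f_1)$, then
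\begin{equation}\label{est}
\gamma^{\frac12}\big(\norm w+\norm{zw_z}+\norm h_\sigma\big)+\norm{w_z}+\eps^{\frac12}\norm{w_x}\le C\big(\norm f+\norm{f_1}_\sigma\big).
\end{equation}
\end{theorem}

In the proof, $C$, $c_0>0$ and the constants in $\lesssim$ depend only on $M,g,\sigma$. We write $o(1)$ for a quantity that tends to zero as $\gamma\to\infty$ and $\eps\to0$, uniformly over $M$-admissible pairs. We set
\[
\cF=\norm f+\norm{f_1}_\sigma,\qquad\lambda=\partial_t+\gamma-\eps\partial_x^2,
\]
so that $\lambda$ has the symbol $i\tau+\gamma+\eps k^2$.

By density, we may take $(w,h)$ smooth and compactly supported. We may also assume $g>0$. Indeed, if $\sigma>0$, replacing $g$ by $1$ changes $f$ by $O(\norm h_\sigma)$, which \eqref{est} absorbs for large $\gamma$.

\subsection{The good unknown}
Following Alinhac \cite{Al}, let $\phi=\int_0^zw\,dz'-zUh$. Then
\begin{equation}\label{back}
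w=\phi_z+(zU)_zh,\qquad\cV w=z(f_1-\lambda h-Uh_x)-\phi_x-zU_xh.
\end{equation}
When we substitute these into \eqref{defL} and use $\int_0^1w_x\,dz=f_1-\lambda h$, the multiples of $\lambda h+Uh_x$ cancel. With
\[
\mathcal L\phi=\lambda\phi_z+U\phi_{zx}-U_z\phi_x-\nu\phi_{zzz},
\]
we obtain
\begin{gather}
\mathcal L\phi+Hp_x=\tilde f,\qquad\norm{\tilde f}\lesssim\cF+\norm h+\eps\norm{h_x},\label{mom}\\
\lambda h+(Ah+\phi(1))_x=f_1,\label{kin}\\
\phi(0)=\phi_z(0)=0,\qquad\phi_{zz}(1)=B(1)h.\label{bcphi}
\end{gather}

\section{Boundary decomposition}\label{sec:dec}

In this section we remove from $\phi$ a corrector that carries the vorticity at the wall. Its thickness $\delta$ and the weight $\varpi$ that measures it are
\[
\delta=(|\lambda|+|k|^{\frac23})^{-\frac12},\qquad\varpi=(\delta^{-1}+|k|\delta)^{\frac12}.
\]
They satisfy
\begin{equation}\label{facts}
\delta\le\gamma^{-\frac12},\qquad|k|\delta^3\le1,\qquad|k|\delta^2\le\varpi,\qquad\eps k^2\delta^2\le1.
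\end{equation}

\subsection{The Airy profile}
Let $\alpha=(S,\nu)$ range over a compact subset of $(0,\infty)^2$, and let $\re\lambda\ge0$, $k\in\R$, $(\lambda,k)\ne0$. Denote by $E$ the decaying solution of
\[
\nu E''=(\lambda+ikSz)E\quad(z>0),\qquad E(0)=1,
\]
and put $E_1=\int_z^\infty E$ and $E_2=\int_z^\infty E_1$. Two integrations give
\begin{equation}\label{airy}
(\lambda+ikSz)E_2'-ikSE_2-\nu E_2'''=0.
\end{equation}
We shall use the following theorem of Wasow \cite{Wa}; see also \cite[Lemma 8.1]{CLWZ}:
\begin{equation}\label{wasow}
\int_\zeta^{+\infty}\Ai\neq0\qquad\text{for }\zeta\in\Sigma=\{0\}\cup\{-\tfrac{5\pi}6\le\arg\zeta\le\tfrac\pi6\}.
\end{equation}

\begin{lemma}\label{lem:airy}
For $0\le i\le3$ and every $l$ we have
\[
|\partial_\alpha^l\partial_z^iE_2|\le C_l\,\delta^{2-i}e^{-c_0z/\delta},\qquad|E_1(0)|\ge c_0\delta.
\]
Moreover $E$ is a continuous function of $(\alpha,z/\delta,\lambda\delta^2,k\delta^3)$, and $E=e^{-z\sqrt{\lambda/\nu}}$ when $k=0$.
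\end{lemma}

\begin{proof}
By scaling we may assume $\delta=1$, so that $(\lambda,k)$ lies in a compact set. The case $k=0$ is explicit, and $k<0$ follows from $k>0$ by conjugation. For $k>0$ put
\[
\beta=e^{i\pi/6}(kS/\nu)^{\frac13},\qquad V=\lambda+ikSz,\qquad\zeta(z)=V/(\nu\beta^2)\in\Sigma.
\]
Then $E=\Ai(\zeta(z))/\Ai(\zeta(0))=\exp(-\int_0^z\mu)$, where $\mu=-\beta\Lambda(\zeta)$ and $\Lambda=\Ai'/\Ai$.

The function $\Lambda$ is holomorphic off the negative real axis, and $\Lambda=-\zeta^{1/2}(1+O(|\zeta|^{-3/2}))$ at infinity in $|\arg\zeta|\le\frac{11\pi}{12}$. Hence $|\Lambda^{(l)}|\le C_l(1+|\zeta|)^{1/2-l}$ on $\Sigma$, and $\mu=\sqrt{V/\nu}\,(1+O(|\zeta|^{-3/2}))$ for large $\zeta$.

Let $\mu_*=(|V|+k^{2/3})^{1/2}$. We have $|\mu|\lesssim\mu_*$ everywhere. We also have $\re\mu\ge c_0\mu_*$, except on an interval of length $O(k^{-1/3})$ on which $\mu_*\lesssim k^{1/3}$. Since $\int_0^z|V|^{1/2}\gtrsim|\lambda|^{1/2}z$, it follows that
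\[
\re\int_0^z\mu\ge c_0z-C.
\]
Next, $|\partial_\alpha^l\zeta|\le C_l(|\zeta|+z)$, which gives $|\partial_\alpha^l\mu|\le C_l(1+z)^{|l|+1}$. This proves the upper bounds.

As $k\to0$, $\mu$ tends to $\sqrt{\lambda/\nu}$ locally uniformly in $z$, which gives the continuity. Finally, $E_1(0)=(\beta\Ai(\zeta(0)))^{-1}\int_{\zeta(0)}^{+\infty}\Ai$ is nonzero by \eqref{wasow}, and $E_1(0)=\sqrt{\nu/\lambda}$ for $k=0$. The lower bound follows by compactness.
\end{proof}

\subsection{Operators with variable coefficients}
For a symbol $a(\alpha,\xi)$, scalar or with values in $L^2(\R_+)$, let $\Op(a)G$ be the function obtained by applying the multiplier $a(\alpha,\cdot)$ to $G$ and then setting $\alpha=\alpha(X)=(S(X),\nu(X))$. We call $a$ \emph{slowly varying} if
\[
\sup_{\alpha,\xi}|a(\alpha,\xi+\xi')-a(\alpha,\xi)|=o(1)\qquad\text{for each fixed }\xi'.
\]

\begin{lemma}\label{lem:op}
Let $i\in\{0,1,-1\}$, and assume that $|\partial_\alpha^la|\le C_l\,\mathsf w(\xi)$ for all $l$.
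\begin{enumerate}
\item[(i)] If $\Pi\in W^{4,\infty}(\R\times\T)$ is constant for $|t|\ge3$, then
\[
\norm{\varpi^i(\Pi G)-\Pi\varpi^iG}\lesssim\gamma^{-\frac12}\norm\Pi_{W^{4,\infty}}\norm{\varpi^iG}.
\]
\item[(ii)] We have
\[
\norm{\varpi^i\Op(a)G}+\gamma^{\frac12}\norm{\varpi^i\Op(a)G-\Op(a)\varpi^iG}\lesssim\norm{\varpi^i\mathsf wG}.
\]
\item[(iii)] Let $\mathsf w=1$ and let $a$ be slowly varying. If $\chi(X)$ is a fixed smooth function, constant for $|t|\ge3$, and $|\alpha(X)-\alpha_0|\le\eta$ on its support, then
\[
\norm{\chi\Op(a)G-a(\alpha_0,\cdot)(\chi G)}\le C\eta\norm{\chi G}+o(1)\norm G.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\delta^{-1}$ is Lipschitz on $\R\times\mathbb Z$, uniformly in $\gamma\ge1$ and $\eps\le1$, and $\delta^{-1}\ge\gamma^{1/2}$. Since $\varpi^2=\delta(\delta^{-2}+|k|)$, we get
\begin{equation}\label{slow}
|\delta(\xi)/\delta(\xi')-1|+|\varpi(\xi)/\varpi(\xi')-1|\lesssim\gamma^{-\frac12}(1+|\xi-\xi'|)^2.
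\end{equation}
After subtracting a constant from $\Pi$, we have $\int(1+|\xi|)^2|\hat\Pi|\,d\xi\lesssim\norm\Pi_{W^{4,\infty}}$. Thus (i) follows from Young's inequality.

Multiply $a$ by a cutoff in $\alpha$ and expand it in a Fourier series, $a=\sum_le^{il\cdot\alpha}a_l(\xi)$. Then $\sup_\xi|a_l|/\mathsf w$ decays faster than any power of $|l|$, and (ii) follows from (i) with $\Pi=e^{il\cdot\alpha(X)}$.

In (iii) each $a_l$ is slowly varying. After subtracting a constant from $\chi$, the norm of $[\chi,a_l]$ is at most $\int|\hat\chi(\xi')|\sup_\xi|a_l(\xi+\xi')-a_l(\xi)|\,d\xi'$. The sum of these norms is $o(1)$ by dominated convergence. It remains to use $|e^{il\cdot\alpha(X)}-e^{il\cdot\alpha_0}|\le|l|\eta$.
\end{proof}

\subsection{The corrector}
Fix a smooth function $\chi_*(z)$, equal to $1$ for $z\le\frac14$ and to $0$ for $z\ge\frac12$. Define the real functions
\[
b=\delta\,\phi_{zz}(0),\qquad\phi^b=\chi_*\Op(E_2/\delta)b,\qquad\psi=\phi-\phi^b,\qquad\omega=\psi_{zz}.
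\]
The outer stream function $\psi$ coincides with $\phi$ for $z\ge\frac12$. By \eqref{bcphi}, at the wall it satisfies
\[
\omega(0)=0,\qquad\psi_z(0)=s,\qquad\psi(0)=-q,
\]
where the slip velocity $s$ and the displacement $q$ are
\[
s=\Op(E_1(0)/\delta)b,\qquad q=\Op(E_2(0)/\delta)b.
\]

\begin{lemma}\label{lem:cor}
For $0<z<1$ we have
\begin{gather}
\norm{\phi^b_{zz}}+\gamma^{\frac12}\norm{z\phi^b_{zz}}+\norm{\varpi s}+\norm{\varpi q}+\norm{\varpi^{-1}q_x}+\norm{\varpi\phi^b_z(z)}\lesssim\norm{\varpi b},\label{c1}\\
\norm{\varpi^{-1}\phi^b_x(z)}\lesssim e^{-c_0z\sqrt\gamma}\norm{\varpi b},\qquad\norm{\phi^b_x(z)}\lesssim z^{-1}\norm{\varpi b},\label{c2}\\
\norm{\mathcal L\phi^b}=o(1)\norm{\varpi b}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
The symbol of $\partial_z^i\phi^b$ is $O(\delta^{1-i}e^{-c_0z/\delta})$, and a derivative in $x$ costs a factor $1+|k|$. Thus \eqref{c1} and \eqref{c2} follow from Lemma \ref{lem:op}, from \eqref{facts}, and from the bounds $(1+|k|)\delta\lesssim\varpi^2$ and $e^{-c_0z/\delta}\lesssim\delta/z$.

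In $\mathcal L\phi^b$ the principal terms cancel by \eqref{airy}, and three kinds of terms remain. Those containing $U-Sz=O(z^2)$ or $U_z-S=O(z)$ are bounded by $\norm{k\delta^{5/2}b}$. Those in which $\partial_t$ or $\partial_x$ falls on $\alpha(X)$ are bounded by $\norm{\delta^{1/2}b}+\eps\norm{k\delta^{1/2}b}$. Those containing a derivative of $\chi_*$ are $O(\norm{\delta b})$, because $|\lambda|+|k|\lesssim\delta^{-3}$ and the profile is exponentially small there. By \eqref{facts}, the sum is $O(\gamma^{-1/4}+\eps^{1/2})\norm{\varpi b}$.
\end{proof}

We measure the solution by
\[
\cN^2=\norm{\phi_z}^2+\norm\omega^2+\norm h_\sigma^2,\qquad\cD^2=\gamma\cN^2+\eps\cN_x^2+\norm{\omega_z}^2,
\]
where $\cN_x$ is $\cN$ evaluated on the $x$-derivatives of $\phi_z,\omega,h$. Since $\psi=\phi$ for $z\ge\frac12$ and $\phi(0)=0$, we have, pointwise in $X$,
\begin{equation}\label{poinc}
\norm\psi_{H^2_z}\lesssim\norm{\phi_z}_{L^2_z}+\norm\omega_{L^2_z},
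\end{equation}
and the same holds for the $x$-derivatives. Finally, by \eqref{mom} the outer flow solves
\begin{equation}\label{outer}
Z:=\lambda\psi_z+U\psi_{zx}-U_z\psi_x+Hp_x=\nu\omega_z+f^o,
\end{equation}
where $f^o=\tilde f-\mathcal L\phi^b$ satisfies
\begin{equation}\label{fo}
\norm{\tilde f}+\norm{f^o}\le C\cF+o(1)(\cD+\norm{\varpi b}).
\end{equation}

\section{Estimate on $\cD$}\label{sec:energy}

This section contains the energy estimate. It depends on a small constant $\kappa\in(0,1]$, which we fix in terms of $M$ and $g$ so that \eqref{pos} below and Lemma \ref{lem:ray} hold. The contribution of the wall is
\[
\cB=\ip{H^{-3}\phi^b_{zz},\phi^b_{zz}}+\ip{(A+\kappa)H^{-1}q_x,s}.
\]

\begin{proposition}\label{prop:D}
For $\gamma$ large and $\eps$ small,
\[
c_0\cD^2+\cB\le C\cF^2+o(1)\norm{\varpi b}^2.
\]
\end{proposition}

\begin{proof}
Put
\[
K=\frac{U_z}H,\qquad\Xi=\frac{A+\kappa-U}{HB}\ge\frac\kappa{M^2}.
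\]
We use $\mathcal E$ for any term bounded by
\[
C\big(\cN+\cF+\norm{\tilde f}+\norm{f^o}\big)\big(\cN+\norm{\omega_z}\big).
\]

We first pair \eqref{mom} with $\phi_z/H$ and \eqref{kin} with $p$. The pressure terms $\ip{p_x,\phi(1)}$ and $\ip{\phi_x(1),p}$ cancel. The transport terms are $O(\cN^2)$ after integration by parts in $x$, and so is the viscous boundary term at $z=1$, by \eqref{bcphi} and \eqref{poinc}. This gives
\begin{equation}\label{e1}
\ip{\lambda\phi_z,\phi_z/H}+\ip{\lambda h,p}+\ip{H^{-3}\phi_{zz},\phi_{zz}}-\ip{K\phi_x,\phi_z}=\mathcal E.
\end{equation}

Next we pair \eqref{outer} with $-(\Xi\omega)_z$. The function $\Xi\omega$ vanishes at $z=0$ and equals $\kappa h/H$ at $z=1$. Moreover
\[
Z_z=\lambda\omega+U\omega_x+B\psi_x,\qquad Z(1)=\lambda\phi_z(1)+A\phi_{zx}(1)+Hp_x,
\]
and $\ip{p_x,h}=0$. Hence
\begin{equation}\label{e2}
\ip{\lambda\omega,\Xi\omega}+\ip{\nu\Xi\omega_z,\omega_z}+\ip{B\psi_x,\Xi\omega}-\kappa\ip{\lambda\phi_z(1)+A\phi_{zx}(1),h/H}=\mathcal E.
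\end{equation}
Since $B\Xi=(A+\kappa-U)/H$, an integration by parts in $z$ yields
\[
\ip{B\psi_x,\Xi\omega}=\kappa\ip{\phi_x(1),\phi_z(1)/H}+\ip{(A+\kappa)H^{-1}q_x,s}+\ip{K\psi_x,\psi_z}+O(\cN^2).
\]
In the first term on the right we substitute $\phi_x(1)=f_1-\lambda h-(Ah)_x$. The resulting term with $(Ah)_x$ and the term with $A\phi_{zx}(1)$ in \eqref{e2} add up to $O(\cN^2)$. Summing \eqref{e1} and \eqref{e2}, we find
\begin{equation}\label{e3}
\mathcal Q+\ip{\nu\Xi\omega_z,\omega_z}+\ip{H^{-3}\phi_{zz},\phi_{zz}}+\ip{(A+\kappa)H^{-1}q_x,s}=\mathcal R+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal Q&=\ip{\lambda\phi_z,\phi_z/H}+\ip{\lambda\omega,\Xi\omega}+\ip{\lambda h,p}-\kappa\ip{\lambda h,\phi_z(1)/H}-\kappa\ip{\lambda\phi_z(1),h/H},\\
\mathcal R&=\ip{K\phi_x,\phi_z}-\ip{K\psi_x,\psi_z}.
\end{align*}

\underline{\it The $\mathcal Q$ bound}. At each point $X$ consider the quadratic form
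\[
Q=\int_0^1(H^{-1}\phi_z^2+\Xi\omega^2)\,dz+gh^2+\sigma h_x^2-2\kappa H^{-1}h\phi_z(1).
\]
By \eqref{poinc}, its last term is bounded by $\frac g2h^2+C\kappa^2\int_0^1(\phi_z^2+\omega^2)\,dz$, with $C$ independent of $\kappa$. As $\Xi\ge\kappa/M^2$, for small $\kappa$ we get
\begin{equation}\label{pos}
Q\gtrsim\int_0^1(\phi_z^2+\omega^2)\,dz+h^2+\sigma h_x^2.
\end{equation}
The same inequality holds for the $x$-derivatives. Now $\mathcal Q$ is the integral of the symmetric bilinear form of $Q$, evaluated on the unknowns and their images under $\lambda$. Integrating by parts in $t$ and $x$, we obtain
\[
\mathcal Q\ge c_0(\gamma\cN^2+\eps\cN_x^2)-C\cN^2.
\]

\underline{\it The $\mathcal R$ bound}. We have
\[
\mathcal R=\ip{\phi^b_x,K\phi^b_z+K\psi_z}+\ip{K\psi_x,\phi^b_z}.
\]
Integrate the last term by parts in $z$ and then in $x$. The boundary term is $\ip{K(0)q_x,q}=O(\norm q^2)$, and $\norm q+\norm{\phi^b}\lesssim\cN$ by \eqref{poinc}. Thus
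\[
\mathcal R=\ip{\phi^b_x,K\phi^b_z+2K\psi_z+K_z\psi}+O(\cN^2).
\]
Write the second factor as $G_1+G_2$, with $G_1=K\phi^b_z+2K(0)s-K_z(0)q$. By \eqref{c1} and Lemma \ref{lem:op}(i), $\norm{\varpi G_1(z)}\lesssim\norm{\varpi b}$. By \eqref{poinc}, $\norm{G_2(z)}\lesssim z^{1/2}\cN$. We apply the first bound of \eqref{c2} to $G_1$ and the second to $G_2$, and integrate in $z$:
\[
|\mathcal R|\lesssim\gamma^{-\frac12}\norm{\varpi b}^2+\cN\norm{\varpi b}+\cN^2.
\]

Finally, since $\phi_{zz}=\phi^b_{zz}+\omega$, \eqref{c1} gives
\[
\ip{H^{-3}\phi_{zz},\phi_{zz}}\ge\ip{H^{-3}\phi^b_{zz},\phi^b_{zz}}-C\cN\norm{\varpi b}.
\]
We insert these bounds into \eqref{e3}, and conclude by \eqref{fo} and $\cN\le\gamma^{-1/2}\cD$.
\end{proof}

\section{Estimate on $\cB$}\label{sec:wall}

We now show that the wall term is coercive, up to a small multiple of the dissipation.

\begin{proposition}\label{prop:B}
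For $\gamma$ large and $\eps$ small,
\[
\cB\ge c_0\norm{\varpi b}^2-o(1)(\cD^2+\cF^2).
\]
\end{proposition}

The symbol of $\cB$ need not be positive when the phase speed $-\tau/k$ is near the range of $U$. The next two lemmas control the slip velocity in that region.

\subsection{The Rayleigh equation}
In this subsection $X$ is frozen, so that $U=U(z)$ and $A$ is a number. Let $0\le\theta\le M/g$.

\begin{lemma}\label{lem:ray}
If $\kappa$ and $\ell>0$ are small enough in terms of $M$ and $g$, the following holds. Let $-\ell\le c\le A+3\kappa$, $\Psi\in H^3(0,1;\mathbb C)$ and $P\in\mathbb C$, and suppose that
\[
r:=(U-c)\Psi'-U'\Psi+P=r_0+r_1.
\]
Then $|\Psi'(0)|\lesssim|\log\ell|\,\rho$, where
\[
\rho=\ell^{\frac32}\norm\Psi_{H^3}+\ell^{-\frac32}\norm{r_0}_{L^2}+\ell^{-\frac12}\norm{r_1}_{H^1}+|\Psi(0)|+|\Psi(1)+\theta(A-c)P|.
\]
\end{lemma}

\begin{proof}
Extend $U$ and $\Psi$ to $z<0$ by their quadratic Taylor polynomials at $0$. Then
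\begin{equation}\label{rprime}
r'=(U-c)\Psi''-U''\Psi,\qquad\norm{r''}_{L^2}\lesssim\norm\Psi_{H^3}.
\end{equation}
Given $z_*\in[-C\ell,1]$, choose an interval $J\subset(0,1)$ of length $\ell$ whose points lie within $C_0\ell$ of $z_*$, where $C_0\ge1$ is a constant. Choose real functions $\mathsf k_0,\mathsf k_1\in C_c^\infty(J)$ with $|\mathsf k_i|+\ell|\mathsf k_i'|\lesssim\ell^{-1}$ and
\[
\int\mathsf k_0=1,\quad\int\mathsf k_0(z-z_*)=0,\qquad\int\mathsf k_1=0,\quad\int\mathsf k_1(z-z_*)=\ell.
\]
For $G\in H^2$ and Lipschitz $\Pi$ we have
\begin{equation}\label{ker}
\Big|\int\mathsf k_0G-G(z_*)\Big|\lesssim\ell^{\frac32}\norm{G''}_{L^2},\qquad\Big|\int\mathsf k_0r\Big|+\Big|\int\mathsf k_i\Pi r'\Big|\lesssim\rho.
\end{equation}
For the last bound, integrate by parts in the term that contains $r_0'$. In particular $|r(z_*)|\lesssim\rho$. Taking $z_*=0$, we get
\begin{equation}\label{wallrel}
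|c\Psi'(0)|\lesssim\rho+|P|.
\end{equation}

\underline{\it The $P$ bound for $c\le A+\ell^2$}. Suppose first that $c\le A$, and let $z_*\in[-C\ell,1]$ solve $U(z_*)=c$. By \eqref{rprime},
\[
\Psi=(U-c)\Psi''/U''-r'/U''.
\]
On $J$, the first term on the right is a multiple of $z-z_*$ plus $O(\ell^{3/2}\norm\Psi_{H^3})$. Testing with $\mathsf k_0$ gives $|\Psi(z_*)|\lesssim\rho$. Since $P=r(z_*)+U'(z_*)\Psi(z_*)$, we conclude that
\begin{equation}\label{crit}
|\Psi(z_*)|+|P|\lesssim\rho.
\end{equation}
This argument did not use the last two terms of $\rho$. If $A<c\le A+\ell^2$, we apply it with $c$ replaced by $A$ and $r_1$ by $r_1+(c-A)\Psi'$, and again obtain $|P|\lesssim\rho$.

\underline{\it The $P$ bound for $c>A+\ell^2$}. Put $d=c-A$. Then $c-U$ is comparable to $d+(1-z)^2$. Hence $I=\int_0^1(U-c)^{-2}dz$ is comparable to $d^{-3/2}$, and $\norm{(U-c)^{-2}}_{L^2}\lesssim d^{-7/4}$. We take $\kappa$ so small that $I\ge2M/g$ whenever $d\le3\kappa$. Integrating $(\Psi/(U-c))'=(r-P)/(U-c)^2$, we find
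\[
(I-\theta)P=\int_0^1\frac{r\,dz}{(U-c)^2}+\frac{\Psi(1)+\theta(A-c)P}d-\frac{\Psi(0)}c.
\]
Therefore $|P|\lesssim d^{-1/4}\norm{r_0}_{L^2}+\norm{r_1}_{L^\infty}+\rho\lesssim\rho$.

In view of \eqref{wallrel}, the lemma is now proved for $c\ge A/2$.

\underline{\it The $\Psi'(0)$ bound for $c\le A/2$}. Let $U(z_*)=c$ again. By concavity, $|U-c|$ is comparable to $|z-z_*|$ on $[0,1]$. Set
\[
\Phi=\frac{\Psi-\Psi(z_*)}{U-c},\qquad R=(U-c)^2\Phi'=r-P+U'\Psi(z_*).
\]
Then $R(z_*)=0$ and
\[
r'+U''\Psi(z_*)=R'=(U-c)\Psi''-U''(\Psi-\Psi(z_*)).
\]
The right side equals $\varkappa(z-z_*)+O(|z-z_*|^{3/2}\norm\Psi_{H^3})$ for some number $\varkappa$. Testing with $\mathsf k_1$ and using \eqref{ker} and \eqref{crit}, we get $\ell|\varkappa|\lesssim\rho$. Thus
\[
|R|\lesssim\ell^{-1}\rho\,|z-z_*|^2\qquad\text{for }|z-z_*|\le C_0\ell.
\]
It follows that the mean of $R-r_0$ over $J$ is $O(\ell\rho)$. Its derivative is $r_1'+U''\Psi(z_*)$, and $\norm{r_1'}_{L^2}\le\ell^{1/2}\rho$. Hence, on $(0,1)$,
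\[
|R|\lesssim|r_0|+\rho\,|z-z_*|\qquad\text{for }|z-z_*|\ge\ell.
\]
These two bounds give $\norm{\Phi'}_{L^1(0,1)}\lesssim|\log\ell|\rho$. Also $|\Phi(1)|\lesssim\rho$, by \eqref{crit} and the last term of $\rho$. Consequently
\[
|\Psi'|=\Big|U'\Phi+\frac R{U-c}\Big|\lesssim|\log\ell|\rho+\ell^{-1}|r_0|\qquad\text{on }(0,1).
\]
We conclude by the first bound of \eqref{ker}, applied to $G=\Psi'$ at the point $0$.
\end{proof}

\subsection{The estimate of $s$}
Let $0<\eta\le\kappa/2$ be a constant to be fixed later. Choose finitely many real smooth functions $\chi_j(X)$, constant for $|t|\ge3$, with $\sum_j\chi_j^2=1$. We require that on the support of $\chi_j$ the functions $A,H,\alpha$ stay within $\eta$ of their values $A_j,H_j,\alpha_j$ at one point. This partition can be chosen in terms of $M$ and $\eta$ only. From now on, $o(1)$ terms may depend on $\eta$.

With $M_1=2(M+1)$, put $\Gamma_j=\Gamma'\cup\Gamma_j''$, where
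\begin{align*}
\Gamma'&=\{|\lambda|\le M_1|k|,\ \re\lambda\ge|k|^{\frac34}\},\\
\Gamma_j''&=\{|\lambda|\le M_1|k|,\ -|k|^{-\frac14}\le-\tau/k\le A_j+2\kappa\}.
\end{align*}

\begin{lemma}\label{lem:slip}
We have $\norm{\mathbf 1_{\Gamma_j}\varpi(\chi_js)}=o(1)\,\mathcal G$, where $\mathcal G=\cD+\cF+\norm{\varpi b}$.
\end{lemma}

\begin{proof}
On $\Gamma_j$ we have $|k|\gtrsim\gamma$ and $\varpi\lesssim|k|^{1/3}$. Thus $\varpi^2=o(1)\re\lambda$ on $\Gamma'$. By \eqref{poinc}, $\norm{(\re\lambda)^{1/2}(\chi_js)}\le C_\eta\cD$. This settles the part $\Gamma'$.

For dyadic $N$ let $\Gamma^N=\Gamma_j''\cap\{N\le|k|<2N\}$. If this set is not empty, then $\gamma+\eps N^2\lesssim N$. Let $\Gamma^*$ be its $\sqrt N$-neighbourhood, and let $\norm\cdot_*$ be the $L^2$ norm over $X\in\R\times\T$ and $\xi\in\Gamma^*$.

We freeze the coefficients by means of wave packets, as in \cite{CF}. Fix a nonzero function in $C_c^\infty(\{|\xi|<1\})$. Let $\hat\vartheta_N$ be its dilation by $\sqrt N$, normalized by $\norm{\vartheta_N}=1$, and put
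\[
\cW G(X,\xi)=\int G(X')e^{-i\xi\cdot X'}\vartheta_N(X'-X)\,dX'.
\]
By Plancherel's identity,
\begin{equation}\label{wp0}
\int|\cW G(X,\xi)|^2dX=\int|\hat G(\xi')|^2|\hat\vartheta_N(\xi-\xi')|^2d\xi'.
\end{equation}
In particular $\norm{\mathbf 1_{\Gamma^N}G}\le\norm{\cW G}_*\le\norm G$.

The window satisfies $\norm{\nabla\vartheta_N}\lesssim N^{1/2}$ and $\norm{\operatorname{dist}(\cdot,0)\vartheta_N}\lesssim N^{-1/2}$, and $|\xi|\lesssim N$ on $\Gamma^*$. So for a bounded Lipschitz function $\Pi$, integration by parts and Plancherel's identity in $\xi$ give
\begin{equation}\label{wp}
\begin{aligned}
\norm{\cW(\Pi G)-\Pi(X)\cW G}_*&\lesssim N^{-\frac12}\norm\Pi_{W^{1,\infty}}\norm G,\\
\norm{\cW(\Pi G_x)-ik\Pi(X)\cW G}_*&\lesssim N^{\frac12}\norm\Pi_{W^{1,\infty}}\norm G,\\
\norm{\cW(\lambda G)-i\tau\cW G}_*&\lesssim N^{\frac12}\big(\gamma^{\frac12}\norm G+\eps^{\frac12}\norm{G_x}\big).
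\end{aligned}
\end{equation}
The last line uses $\gamma+\eps N^2\lesssim N$.

Now put
\[
\Psi=\cW\psi,\qquad P=\cW(Hp_x)/(ik),\qquad c=-\tau/k.
\]
We apply $\cW$ to \eqref{outer} and divide by $ik$. With $U=U(X,\cdot)$, this gives
\[
(U-c)\Psi'-U'\Psi+P=r_0+r_1,\qquad r_0=\cW(\nu\omega_z+f^o)/(ik),
\]
where $r_1$ collects the errors from \eqref{wp}. These errors contain only $\psi$ and $\psi_z$, so they can be differentiated once in $z$. By \eqref{poinc} and \eqref{fo},
\[
\big\Vert\norm\Psi_{H^3_z}\big\Vert_*\lesssim\mathcal G,\qquad\big\Vert\norm{r_0}_{L^2_z}\big\Vert_*\lesssim N^{-1}\mathcal G,\qquad\big\Vert\norm{r_1}_{H^1_z}\big\Vert_*\lesssim N^{-\frac12}\mathcal G.
\]

In the same way, \eqref{kin} gives $\norm{\Psi(1)+(A-c)\cW h}_*\lesssim N^{-1/2}\mathcal G$. If $\sigma=0$, we take $\theta=1/(gH(X))$ and use \eqref{wp} to get $\norm{\cW h-\theta P}_*\lesssim N^{-1/2}\mathcal G$. If $\sigma>0$, we take $\theta=0$ and use $\norm{\cW h}_*\lesssim N^{-1}\norm{h_x}$, which follows from \eqref{wp0}. In both cases
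\[
\norm{\Psi(1)+\theta(A-c)P}_*\lesssim N^{-\frac12}\mathcal G.
\]
At the wall, \eqref{wp0} and \eqref{c1} give
\[
\norm{\Psi(0)}_*=\norm{\cW q}_*\lesssim N^{-\frac23}\norm{\varpi^{-1}q_x}\lesssim N^{-\frac23}\mathcal G.
\]

Take $\ell=2N^{-1/4}$. For large $N$, $\xi\in\Gamma^*$ and $X\in\operatorname{supp}\chi_j$, we have $-\ell\le c\le A(X)+3\kappa$. So Lemma \ref{lem:ray} applies at each such $(X,\xi)$, and the bounds above show that $\norm\rho_*\lesssim N^{-3/8}\mathcal G$. Since $\Psi'(0)=\cW s$, the first line of \eqref{wp} yields
\[
\norm{\mathbf 1_{\Gamma^N}\varpi(\chi_js)}\lesssim N^{\frac13}\norm{\cW(\chi_js)}_*\le C_\eta N^{-\frac1{24}}(\log N)\,\mathcal G.
\]
Summing over dyadic $N\gtrsim\gamma$ finishes the proof.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:B}}
Let $\tilde b=\varpi b$, and consider the symbols
\[
a_0=\frac E{\delta\varpi}\in L^2(\R_+),\qquad a_1=\frac{E_1(0)}\delta,\qquad a_2=\frac{ikE_2(0)}{\delta\varpi^2}.
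\]
By Lemma \ref{lem:airy} they are bounded, together with their derivatives in $\alpha$, and $|a_1|\ge c_0$. They are slowly varying, by \eqref{slow} and the continuity statement in that lemma.

By Lemma \ref{lem:op}(i) and (ii), the following hold up to errors $o(1)\norm{\tilde b}$ in $L^2$:
\[
\phi^b_{zz}=\Op(a_0)\tilde b,\qquad\varpi s=\Op(a_1)\tilde b,\qquad\varpi^{-1}\Big(\frac{A+\kappa}Hq_x\Big)=\frac{A+\kappa}H\Op(a_2)\tilde b.
\]
We insert $\sum_j\chi_j^2=1$ into $\cB$ and use Lemma \ref{lem:op}(iii). This gives
\begin{equation}\label{freeze}
\cB\ge\sum_j\int\Theta_j\big|\widehat{\chi_j\tilde b}\big|^2d\xi-(C\eta+o(1))\norm{\tilde b}^2,
\end{equation}
where $C$ does not depend on $\eta$, and
\[
\Theta_j=H_j^{-3}\norm{a_0}_{L^2(\R_+)}^2+(A_j+\kappa)H_j^{-1}\re(a_2\overline{a_1})\qquad\text{at }\alpha=\alpha_j.
\]

We claim that $\Theta_j\ge c_0$ outside $\Gamma_j$, with $c_0$ independent of $\eta$. Outside $\Gamma_j$ we have $|k|\lesssim|\lambda|^{4/3}$, so that $|k|\delta^3\lesssim\gamma^{-1/6}$. By Lemma \ref{lem:airy}, we may then replace $E$ by $e^{-\mu z}$, with $\mu=\sqrt{\lambda/\nu_j}$, at the cost of $o(1)$ in each $a_i$. For this profile,
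\[
\norm E_{L^2}^2=\frac1{2\re\mu},\qquad\re\big(ikE_2(0)\overline{E_1(0)}\big)=\frac{k\operatorname{Im}\mu}{|\mu|^4}=\frac{\nu_jk\tau}{2|\lambda|^2\re\mu}.
\]
Therefore
\begin{equation}\label{theta}
\Theta_j=\frac{\nu_j}{2H_j\delta^2\varpi^2\re\mu}\Big(1+(A_j+\kappa)\frac{k\tau}{|\lambda|^2}\Big)+o(1).
\end{equation}
The first factor is comparable to $|\lambda|/(|\lambda|+|k|)$. There are three cases.
\begin{itemize}
\item If $|\lambda|>M_1|k|$, the first factor is comparable to $1$ and the bracket is at least $\frac12$.
\item If $-\tau/k>A_j+2\kappa$, the first factor is comparable to $1$ and the bracket is at least $\kappa/(A_j+2\kappa)$.
\item Otherwise $k\tau>0$ and $|\tau|>|k|^{3/4}>\re\lambda$. Then the bracket is comparable to $1+|k|/|\lambda|$.
\end{itemize}
This proves the claim.

Since $\Theta_j$ is bounded and $|a_1|\ge c_0$, we have $\Theta_j\ge c_0-C\mathbf 1_{\Gamma_j}|a_1(\alpha_j,\xi)|^2$ for all $\xi$. By Lemma \ref{lem:op},
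\[
\norm{\mathbf 1_{\Gamma_j}a_1(\alpha_j,\cdot)(\chi_j\tilde b)}\le\norm{\mathbf 1_{\Gamma_j}\varpi(\chi_js)}+C\eta\norm{\chi_j\tilde b}+o(1)\norm{\tilde b}.
\]
Lemma \ref{lem:slip} and \eqref{freeze} now give
\[
\cB\ge(c_0-C\eta)\norm{\tilde b}^2-o(1)\,\mathcal G^2.
\]
We fix $\eta$ so that $C\eta\le c_0/2$, and the proposition follows.\qed

\section{Proof of Theorem \ref{pri}}\label{sec:end}

For $\gamma$ large and $\eps$ small, Propositions \ref{prop:D} and \ref{prop:B} give
\[
\cD^2+\norm{\varpi b}^2\lesssim\cF^2.
\]
By \eqref{back}, we have $w=\phi_z+(zU)_zh$ and $w_z=\omega+\phi^b_{zz}+(zU)_{zz}h$. Together with \eqref{c1}, this bounds the left side of \eqref{est} by $C(\cD+\norm{\varpi b})$.\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

In this section $I=(-t_0,T)$, where $t_0\in(0,1]$ is fixed and $0<T\le1$, and all norms are taken over $t\in I$. Constants may depend on $t_0$ and $m$, but not on $T$. For $Y=(w,h)$ we write
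\[
\tn Y_j=\norm w_{H^j}+\norm{zw_z}_{H^j}+\norm h_{H^j}.
\]
We call $Y$ \emph{causal} if it vanishes for $t<0$ and satisfies \eqref{bc}.

\subsection{The linear problem}

\begin{lemma}\label{lem:loc}
Let $(U,H)$ be $M$-admissible on $I$, and let $T$ and $\eps\ge0$ be small in terms of $M$ and $t_0$. Every causal $Y\in H^2\times H^3$ with $L_\eps Y=(f,f_1)$ satisfies
\begin{equation}\label{loc}
T^{-\frac12}\tn Y_0+\norm{w_z}+\eps^{\frac12}\norm{w_x}\lesssim\norm f+\norm{f_1}_\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Extend $(U,H)$ across the endpoints of $I$ by higher order reflection. Then take a convex combination with $(2z-z^2,1)$, using a cutoff in $t$. This produces an $M'$-admissible pair on $\R$, with $M'$ depending only on $M$ and $t_0$.

Let $\eps>0$. When the two equations are tested with $w/H$ and $p$, the third order coupling terms cancel, as in \eqref{e1}. (If $\sigma>0$, we take $g=1$ in the test function.) All other first order terms are absorbed by the viscosity. So $L_\eps$ is a variational parabolic operator on the space
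\[
\{w\in H^1(\Omega):w(0)=0\}\times H^{j}(\T),
\]
where $j=1$ if $\sigma=0$ and $j=2$ if $\sigma>0$. By the standard theory \cite[Chapter 3]{LM}, its Cauchy problem is uniquely solvable.

Moreover, for some large $\gamma_1=\gamma_1(\eps)$, the operator $L_\eps+\gamma_1$ has a bounded inverse $R_{\gamma_1}$ on the Hilbert space of pairs on the whole time axis with $\norm f^2+\norm{f_1}_\sigma^2<\infty$. This inverse preserves vanishing for $t<t_*$, for every $t_*$.

By difference quotients in $(t,x)$, $R_{\gamma_1}$ maps smooth compactly supported pairs into $H^2\times H^3$. By density, \eqref{est} therefore holds on the whole range of $R_{\gamma_1}$, for every $\gamma\ge\gamma_0$. Finitely many Neumann series now show that $R_\gamma=(L_\eps+\gamma)^{-1}$ exists for all $\gamma\ge\gamma_0$, and that it has the same support property.

Take $\gamma=1/T$. By uniqueness, $e^{-\gamma t}Y$ coincides for $t<T$ with $R_\gamma(e^{-\gamma t}\mathbf 1_{t<T}L_\eps Y)$. Thus \eqref{est} gives \eqref{loc}. For $\eps=0$, apply this to the same $Y$ with $\eps>0$ and let $\eps\to0$.
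\end{proof}

\begin{proposition}\label{prop:lin}
Let $(U,H)$ be $M$-admissible on $I$ with $\tn{(U,H)}_m\le M$, and let $T$ be small in terms of $M,t_0,m$. If $f\in H^m$ vanishes for $t<0$, then $L(U,H)Y=(f,0)$ has a unique causal solution in $H^m$, and
\[
\tn Y_m\lesssim T^{\frac12}\norm f_{H^m}.
\]
\end{proposition}

\begin{proof}
Mollify $f$ and the extension of $(U,H)$ in $(t,x)$, using a kernel supported in $t>0$. This preserves the hypotheses, with a larger $M$. For small $\eps>0$, solve $L_\eps Y=(f,0)$ with zero initial data. The solution is smooth in $(t,x)$ and, by the equation, takes values in $H^{m+1}_z$. So the following quantities are finite:
\begin{gather*}
\cT=\sum_{|\beta|\le m}\tn{\partial_{t,x}^\beta Y}_0,\qquad\cT'=\sum_{|\beta|\le m}\big(\norm{\partial_{t,x}^\beta w_z}+\eps^{\frac12}\norm{\partial_{t,x}^\beta w_x}\big),\\
\mathcal A=\norm w_{H^m}+\norm h_{H^m}+\norm{p_x}_{H^{m-1}}+\norm{w_{zz}}_{H^{m-1}}.
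\end{gather*}

\underline{\it The tangential derivatives}. Apply $\partial_{t,x}^\beta$ to the system. The boundary conditions are preserved. No commutator appears in the second equation, because its coefficients are constant. In the first equation we write $U_z\cV w=(zU_z)(z^{-1}\cV w)$. Hardy's inequality gives $\norm{z^{-1}\cV w}_{H^{m-1}}\lesssim\norm w_{H^m}$. Since
\[
\norm{[\partial_{t,x}^\beta,\Pi]G}\lesssim\norm\Pi_{H^m}\norm G_{H^{m-1}},
\]
all commutators are $O(\mathcal A)$ in $L^2$. By Lemma \ref{lem:loc},
\begin{equation}\label{tan}
T^{-\frac12}\cT+\cT'\lesssim\norm f_{H^m}+\mathcal A.
\end{equation}

\underline{\it The normal derivatives}. The first equation reads $\nu w_{zz}-Hp_x=G$, with
\[
\norm G_{H^{m-1}}\lesssim\norm w_{H^m}+\norm h_{H^m}+\eps\norm{w_{xx}}_{H^{m-1}}+\norm f_{H^{m-1}}.
\]
Integrate it in $z$ against a function in $C_c^\infty(0,1)$ with integral one. This shows that $\norm{p_x}_{H^{m-1}}$ obeys the same bound as $G$, and then so does $\norm{w_{zz}}_{H^{m-1}}$.

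Counting derivatives in $z$, we have
\[
\eps\norm{w_{xx}}_{H^{m-1}}\lesssim\eps^{\frac12}\cT'+\eps\norm{w_{zz}}_{H^{m-1}}.
\]
Interpolation in $z$ gives $\norm w_{H^m}\le\eta\norm{w_{zz}}_{H^{m-1}}+C_\eta\cT$ for every $\eta>0$. Finally, $\norm f_{H^{m-1}}\lesssim T\norm f_{H^m}$, because $f$ vanishes for $t<0$. Hence
\begin{equation}\label{nor}
\mathcal A\lesssim\cT+\eps^{\frac12}\cT'+T\norm f_{H^m}.
\end{equation}

For small $T$ and $\eps$, \eqref{tan} and \eqref{nor} imply
\[
\tn Y_m\lesssim\cT+\mathcal A\lesssim(T^{\frac12}+\eps^{\frac12})\norm f_{H^m}.
\]
We let $\eps$ and the mollification parameter tend to zero and take a weak limit. Uniqueness follows from Lemma \ref{lem:loc}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
Induction on \eqref{flat} shows that $w_j\in H^{n-1-2j}(\Omega)$ and $h_j\in H^{n-2j}(\T)$ for $j\le m$. Define $Y^a=(w^a,h^a)$ by
\[
w^a=\sum_{j=0}^m\frac{t^j}{j!}w_j,\qquad h^a=h_0-\int_0^t\!\int_0^1w^a_x\,dz\,dt'.
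\]
This pair is polynomial in $t$ with values in $H^{m+5}$. It satisfies $L_2Y^a=0$ and, by compatibility, \eqref{bc}. The residual
\[
f^a=h^aF-L_1(w^a/h^a,h^a)Y^a
\]
has $\partial_t^jf^a=0$ at $t=0$ for $j\le m-1$. Thus $\mathbf 1_{t>0}f^a\in H^m$.

Since $m\ge8$, we have $H^m\subset W^{6,\infty}$. Hence there are $t_0,\varrho,M>0$, depending only on $M_0,m,g,\sigma$, with the following property. If $T\le t_0$ and $Y=(w,h)$ belongs to
\[
\mathfrak B=\{Y\text{ causal}:\ \tn Y_m\le\varrho\},
\]
then the pair
\[
U=\frac{w^a+w}{h^a+h},\qquad H=h^a+h
\]
satisfies the hypotheses of Proposition \ref{prop:lin}.

\underline{\it Existence}. For $Y\in\mathfrak B$ put
\[
f_Y=\mathbf 1_{t>0}\big(HF-L_1(U,H)Y^a\big).
\]
It is bounded in $H^m$, uniformly on $\mathfrak B$. Here we again write $U_z\cV w^a=(zU_z)(z^{-1}\cV w^a)$. Let $\mathcal SY$ be the causal solution of $L(U,H)\mathcal SY=(f_Y,0)$. By Proposition \ref{prop:lin}, $\tn{\mathcal SY}_m\lesssim T^{1/2}$, so $\mathcal S$ maps $\mathfrak B$ into itself for small $T$.

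Let $\tilde Y\in\mathfrak B$ have the coefficients $(\tilde U,\tilde H)$. Then
\[
L(U,H)(\mathcal SY-\mathcal S\tilde Y)=\big(f_Y-f_{\tilde Y}-(L_1(U,H)-L_1(\tilde U,\tilde H))\mathcal S\tilde Y,\ 0\big).
\]
The operator $L_1$ depends on the coefficients only through $U$, $zU_z$ and $H$. So the right side is $O(\tn{Y-\tilde Y}_0)$ in $L^2$, and Lemma \ref{lem:loc} gives
\[
\tn{\mathcal SY-\mathcal S\tilde Y}_0\lesssim T^{\frac12}\tn{Y-\tilde Y}_0.
\]
The set $\mathfrak B$ is complete for $\tn\cdot_0$. Hence $\mathcal S$ has a fixed point $Y$ for small $T$. The pair $Y^a+Y$ solves \eqref{flat} and \eqref{bc} on $(0,T)$ with the given data. Its velocity is the admissible function $U$, which is therefore strictly concave.

\underline{\it Dependence on the data}. The pair $Y^a$ is a Lipschitz function of the data, with values in $H^{m+5}$. For the fixed points that correspond to two sets of data, the difference equation above acquires an additional source. Its $L^2$ norm is bounded by a constant times the distance between the data. Lemma \ref{lem:loc} then gives the Lipschitz estimate.

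\underline{\it Uniqueness}. Let $Y^*$ be the difference between $Y^a+Y$ and another solution in the stated class with the same data. The equations show that $Y^*$, $\partial_tY^*$ and $\partial_t^2Y^*$ vanish at $t=0$. So $Y^*$, extended by zero, is causal and belongs to $H^3$. Moreover $L(U,H)Y^*=(f,0)$, with $\norm f\le C\tn{Y^*}_0$ on every time interval. By Lemma \ref{lem:loc}, $Y^*$ vanishes on an interval $(0,T')$, where $T'$ depends only on the bounds for the two solutions. Repeating the argument finitely many times gives $Y^*=0$ on $(0,T)$.\qed

\section{Proof of Theorem \ref{ill}}\label{sec:ill}

The instability is that of G\'erard-Varet and Dormy \cite{GD}. For a parabolic profile it has an explicit form, as found by De Anna and Kortum \cite{DK}. We check that it satisfies the conditions at the free surface. The entire function
\[
\Psi(\zeta)=\frac12\int_\zeta^{+\infty}(\zeta'-\zeta)^2e^{-\zeta'^2/2}\,d\zeta'
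\]
satisfies
\[
\Psi'''=(1+\zeta^2)\Psi'-2\zeta\Psi=-e^{-\zeta^2/2},\qquad\Psi''(0)=2\Psi(0)\ne0.
\]
For an integer $k\ge1$ let $\mu=k^{1/2}e^{-i\pi/4}$, so that $\mu^2=-ik$. Put $\zeta=\sqrt\mu\,(1-y)$ and
\[
\phi=e^{ik(x-t)+\mu t}\,\Psi(\zeta),\qquad h=e^{ik(x-t)+\mu t}\,\mu\Psi(0).
\]
On $\phi$ the operator $\partial_t+U\partial_x$ acts as multiplication by $\mu(1+\zeta^2)$. Thus the identities for $\Psi$ show that $(\phi,h)$ satisfies both equations of \eqref{nusselt} with $f=0$, as well as the condition at $y=1$.

To meet the conditions at $y=0$, multiply $\phi$ by a cutoff that vanishes near $y=0$ and equals $1$ for $y\ge\frac12$. The resulting force $f$ is supported in $y\le\frac12$. Since $\arg\zeta=-\pi/8$, the function $\Psi(\zeta)$ and its derivatives are $O(e^{-c_0\sqrt k})$ there. Therefore
\[
\norm f_{H^n}\le C_nk^{n+2}e^{-c_0\sqrt k}\norm h_{L^2((0,T)\times\T)}.
\]
The $H^n$ norm of the initial data grows polynomially in $k$, whereas $\norm h_{L^2((0,T)\times\T)}\ge c_Te^{T\sqrt{k/2}}$. We take real and imaginary parts and let $k\to\infty$.\qed

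\end{document}
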